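\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Et}{\tilde{E}}
\newcommand{\s}{\underline{s}}
\newcommand{\rr}{\underline{r}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof that escaping endpoints explode}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30D05, 54G15}

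\begin{document}

\begin{abstract}
Alhabib and Rempe-Gillen proved that $\infty$ is an explosion point for the set of escaping endpoints of $e^z+a$ whenever $a$ lies in the Fatou set, lies on a hair or is an endpoint. We give a short proof of this theorem that uses neither Lelek fans nor the combinatorial theory of exponential maps. The minimal potential of an external address satisfies the triangle inequality, and this allows Erd\H{o}s's argument for the rational points of Hilbert space to be applied directly. It yields connectedness for every $a\in\C$. Total separation is obtained by pulling back a disc along an escaping orbit.
\end{abstract}

\maketitle

\section{Introduction}

Two points of a topological space are \emph{separated} if some open and closed subset contains exactly one of them. The space is \emph{totally separated} if this holds for all pairs of distinct points. We call $\infty$ an \emph{explosion point} for a set $A\subset\C$ if $A$ is totally separated while $A\cup\{\infty\}$ is connected in the Riemann sphere.

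Classical examples of this behaviour come from the rational points of Hilbert space, studied by Erd\H{o}s \cite{erdos}, and from the endpoints of Lelek's fan \cite{lelek}. Mayer \cite{mayer} found it in the dynamics of the exponential maps
\[ f_a\colon\C\to\C,\qquad f_a(z)=e^z+a. \]
For $a<-1$ the Julia set is a union of curves to $\infty$, and $\infty$ is an explosion point for the set of their finite endpoints. For general $a$, one considers instead the escaping endpoints of Schleicher and Zimmer \cite{sz}. We use the definition from \cite[Definition~1.1]{ar}.

\begin{defn}[Hairs and endpoints]\label{defn:endpoints}
Let $I(f_a)$ be the set of points whose orbits tend to $\infty$. A point $z\in\C$ is \emph{on a hair} if it is an interior point of an arc contained in $I(f_a)$. It is an \emph{endpoint} if it is not on a hair, but is the initial point of an arc whose other points all belong to $I(f_a)$. The endpoints that lie in $I(f_a)$ form the set $\Et(f_a)$ of \emph{escaping endpoints}.
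\end{defn}

Our purpose is to give a simpler proof of the main theorem of Alhabib and Rempe-Gillen \cite[Theorem~1.3]{ar}.

\begin{thm}[Explosion]\label{thm:main}
Let $a\in\C$. If $a$ belongs to the Fatou set of $f_a$, is on a hair, or is an endpoint, then $\infty$ is an explosion point for $\Et(f_a)$.
\end{thm}

As in \cite[Theorem~1.4]{ar}, one half of the conclusion needs no assumption on $a$.

\begin{thm}[Connectedness]\label{thm:connected}
For every $a\in\C$, the set $\Et(f_a)\cup\{\infty\}$ is connected.
\end{thm}

In \cite{ar}, Theorem~\ref{thm:connected} is proved by constructing smooth fans whose endpoints are dense and escaping. The uniqueness theorem for such fans \cite{bo,charatonik} makes Lelek's result applicable, and Montel's theorem then carries connectedness to all of $\Et(f_a)$. Total separation is derived from the vertical order of rays, intermediate addresses, kneading sequences and a combinatorial lemma from \cite{nonlanding}.

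A link with Erd\H{o}s's spaces is also known. For $a<-1$, Kawamura, Oversteegen and Tymchatyn \cite{kot} identified the set of all endpoints with complete Erd\H{o}s space. Lipham \cite{lipham} found Erd\H{o}s space itself among the escaping endpoints of $e^z-1$, treating the minimal potential as an analogue of the $\ell^2$-norm. His connectedness statement is again deduced from the fans of \cite{ar}.

\subsection*{Idea of the proofs}
Escaping endpoints are described by integer sequences. Suppose that one of them lies in a bounded open set $U$. We enlarge the entries of its sequence one after another, each time stopping just before the endpoint leaves $U$. The limit is an escaping endpoint on $\partial U$, and Theorem~\ref{thm:connected} follows. This procedure is due to Erd\H{o}s \cite{erdos}. That enlarging entries preserves escape was observed in \cite[Observation~3.7]{ar}. What makes the two fit together is the triangle inequality in Lemma~\ref{lem:norm}.

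For total separation we cut the plane along the preimage of a curve from $a$ to $\infty$, as in \cite[Section~6]{ar}. By the triangle inequality again, two escaping endpoints that are never separated by this preimage have orbits a bounded distance apart. Pulling back a disc that contains both orbits at a given time shows that they repeatedly follow the orbit of the curve, which prevents them from escaping. This is a geometric replacement for \cite[Lemma~2.3]{nonlanding} and \cite[Proposition~6.10]{ar}.

Two pieces of dynamical background are quoted, and both are also used in \cite{ar}. They are the description of the escaping set in Theorem~\ref{thm:model} and the classification of Fatou components. No result of \cite{ar} is assumed.

\subsection*{Basic notation}
Fix $a\in\C$, and write $f=f_a$, $\Et=\Et(f_a)$ and
\[ H^+=\{z\colon \re z>\re a\},\qquad H^-=\{z\colon \re z<\re a\}. \]
An \emph{address} is a sequence $\s=s_0s_1s_2\ldots\in\Z^{\N_0}$. Addresses are added entrywise and carry the product topology, and $\sigma$ is the shift. We put $F(t)=e^t-1$ and $\ell(t)=F^{-1}(t)=\log(1+t)$. On $[0,\infty)$, the function $F$ is superadditive and $\ell$ is subadditive. For $t>0$, the iterates $F^n(t)$ increase to $\infty$ and the iterates $\ell^n(t)$ decrease to $0$.

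\section{The model and a norm on addresses}\label{sec:model}

For an address $\s$, set $\norm{\s}_0=0$ and $\norm{\s}_{n+1}=\ell\bigl(2\pi|s_1|+\norm{\sigma\s}_n\bigr)$. Thus
\[ \norm{\s}_n=\ell\Bigl(2\pi|s_1|+\ell\bigl(2\pi|s_2|+\dots+\ell(2\pi|s_n|)\cdots\bigr)\Bigr). \]
These numbers are nondecreasing in $n$. We call their limit $\norm{\s}\in[0,\infty]$ the \emph{norm} of $\s$, although it ignores $s_0$ and is not homogeneous.

\begin{lem}[Properties of the norm]\label{lem:norm}
Let $\s$ and $\rr$ be addresses.
\begin{enumerate}[(a)]
\item If $|s_j|\le|r_j|$ for all $j$, then $\norm{\s}\le\norm{\rr}$.\label{n:mono}
\item $\norm{\s\pm\rr}\le\norm{\s}+\norm{\rr}$.\label{n:tri}
\item If $n\ge1$ and $s_j=0$ for all $j\ne n$, then $\norm{\s}=\ell^n(2\pi|s_n|)$.\label{n:unit}
\item If $C\ge0$ and $2\pi|s_j|\le F^j(C)$ for all $j\ge1$, then $\norm{\s}\le C+1$.\label{n:bound}
\end{enumerate}
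\end{lem}
\begin{proof}
Part~\ref{n:unit} is immediate. The other parts hold for each $\norm{\cdot}_n$, by induction on $n$. For \ref{n:mono} and \ref{n:tri}, this uses only that $\ell$ is increasing and subadditive. For \ref{n:bound}, which is part of \cite[Lemma~7.1]{rempe}, apply the inductive hypothesis to $\sigma\s$ and $F(C)$ to get $\norm{\s}_{n+1}\le\ell(2F(C)+1)=C+\log2$.
\end{proof}

Rempe's model \cite{rempe} for exponential dynamics is the map
\[ \F(t,\s)=\bigl(F(t)-2\pi|s_1|,\ \sigma\s\bigr) \]
on $\R\times\Z^{\N_0}$. Let $T(t,\s)=t$, and for $Q\ge0$ let $J_Q$ be the set of points $x$ with $T(\F^n(x))\ge Q$ for all $n\ge0$. Unwinding the definitions, $(t,\s)\in J_0$ if and only if $t\ge\norm{\s}$. So $\norm{\s}$ is the minimal potential $t_{\s}$ of \cite{rempe}. If it is finite, then
\[ \F(\norm{\s},\s)=(\norm{\sigma\s},\sigma\s). \]

\begin{thm}[The escaping set \cite{rempe,frs}]\label{thm:model}
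For every sufficiently large $Q$ there is a continuous injection $\g\colon J_Q\to\C$ with $\g\circ\F=f\circ\g$ and the following properties.
\begin{enumerate}[(a)]
\item $|\re\g(t,\s)-t|\le2$ and $|\im\g(t,\s)-2\pi s_0|<\pi$.\label{m:pos}
\item The orbit of every point of $I(f)$ enters $\g(J_Q)$.\label{m:onto}
\item If $(\norm{\s},\s)\in J_Q$ and $\norm{\sigma^n\s}\to\infty$, then $\{\g(t,\s)\colon t\ge\norm{\s}\}$ is a path component of $I(f)$.\label{m:path}
\end{enumerate}
\end{thm}
\begin{remark}
The map $\g$ and parts \ref{m:pos} and \ref{m:onto} come from \cite[Lemma~4.1, Theorems~4.2 and~4.3]{rempe}. Part~\ref{m:path} is \cite[Corollary~4.3]{frs}: the set in question is a dynamic ray at a fast address, together with its endpoint. For $Q>|a|+2$ its forward images omit $a$, so it is not one of the truncated rays that appear there.
\end{remark}

Fix such a $Q>|a|+2$. Then $\g(J_Q)\subset H^+$. Since $f(z)\in H^+$ means that $\cos(\im z)>0$, we obtain the sharper bound
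\begin{equation}\label{eqn:strip}
|\im\g(t,\s)-2\pi s_0|<\pi/2.
\end{equation}
By \ref{m:pos}, the point $\g(x)$ escapes exactly when $T(\F^n(x))\to\infty$, and this condition is preserved when $T(x)$ is increased. So if $\g(t,\s)$ escapes, then $u\mapsto\g(u,\s)$, $u\ge t$, is an injective curve in $I(f)$ that tends to $\infty$ and whose forward images all lie in $H^+$. We call it the \emph{ray piece} from $\g(t,\s)$.

Call $\s$ \emph{admissible} if $Q\le\norm{\sigma^n\s}<\infty$ for all $n\geq 0$ and $\norm{\sigma^n\s}\to\infty$. In this case we put $e(\s)=\g(\norm{\s},\s)$. Then $\sigma\s$ is also admissible, and $f(e(\s))=e(\sigma\s)$.

The next lemma translates Definition~\ref{defn:endpoints} into the model; compare \cite[Remark~4.4]{frs} and \cite[Corollary~4.5]{ar}.

\begin{lem}[Escaping endpoints in the model]\label{lem:endpoints}
We have $f^{-1}(\Et)=\Et$. Moreover, $z\in\Et$ if and only if $f^n(z)=e(\s)$ for some $n\ge0$ and some admissible $\s$.
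\end{lem}
\begin{proof}
Definition~\ref{defn:endpoints} is local, $f$ is a local homeomorphism, and $f^{-1}(I(f))=I(f)$. This gives the first claim.

If $\s$ is admissible, the ray piece from $e(\s)$ is homeomorphic to $[0,\infty)$ and is a path component of $I(f)$. So $e(\s)$ is not interior to any arc in $I(f)$, and $e(\s)\in\Et$.

Conversely, let $z\in\Et$. Passing to an iterate, we may assume that $z=\g(t,\s)$. Suppose that $t>\norm{\s}$, and choose $t'\in(\norm{\s},t)$. By superadditivity, $T(\F^n(t',\s))\ge F^n(t'-\norm{\s})\to\infty$. Hence, for large $n$, we have $\F^n(t',\s)\in J_Q$, and $f^n(z)$ is an interior point of the ray piece from $\g(\F^n(t',\s))$. This contradicts $f^n(z)\in\Et$. So $t=\norm{\s}$, and $\s$ is admissible because $z$ escapes.
\end{proof}

\section{Erd\H{o}s's argument and proof of Theorem~\ref{thm:connected}}

\begin{prop}[Endpoints on boundaries]\label{prop:boundary}
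If a bounded open set $U\subset\C$ meets $\Et$, then so does $\partial U$.
\end{prop}
\begin{proof}
Each $f^n(U)$ is bounded and open, with boundary contained in $f^n(\partial U)$. By Lemma~\ref{lem:endpoints}, we may therefore assume that $e(\s^0)\in U$ for an admissible address $\s^0$. By Lemma~\ref{lem:norm}\ref{n:mono}, any address $\s$ of finite norm with $|s_j|\ge|s_j^0|$ for all $j$ is admissible.

For $n\ge1$, we construct $\s^n$ from $\s^{n-1}$, keeping $e(\s^n)\in U$. Move the entry of $\s^{n-1}$ with index $n$ away from zero, in steps of size $1$. By Lemma~\ref{lem:norm}\ref{n:mono}--\ref{n:unit}, the resulting addresses have finite norms that tend to $\infty$. So they are admissible, and their endpoints eventually leave $U$ by Theorem~\ref{thm:model}\ref{m:pos}. Let $\rr^n$ be the first of these addresses with $e(\rr^n)\notin U$, and let $\s^n$ be the one before it (possibly $\s^{n-1}$ itself). The triangle inequality gives
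\begin{equation}\label{eqn:step}
0\le\norm{\rr^n}-\norm{\s^n}\le\ell^n(2\pi)\to0.
\end{equation}

Each entry is altered in at most one stage, so $\s^n$ and $\rr^n$ converge to a common address $\s$. It agrees with $\s^n$ up to index $n$, and $|s_j|\ge|s^n_j|$ for all $j$. Hence
\[ \norm{\s}_n=\norm{\s^n}_n\le\norm{\s^n}\le\norm{\s}, \]
and so $\norm{\s^n}\to\norm{\s}$. This limit is finite because $U$ is bounded. Thus $\s$ is admissible. By \eqref{eqn:step} and the continuity of $\g$, both $e(\s^n)\in U$ and $e(\rr^n)\notin U$ converge to $e(\s)$. Therefore $e(\s)\in\Et\cap\partial U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Suppose that $\Et\cup\{\infty\}$ is the disjoint union of nonempty relatively closed sets $A$ and $B$, with $\infty\in B$. Let $U$ consist of the points that are strictly closer to $A$ than to $B$ in the spherical metric. Then $U$ is open, contains $A$, and has closure disjoint from $B$. So $U$ is a bounded subset of $\C$ that meets $\Et$, while $\partial U$ does not. This contradicts Proposition~\ref{prop:boundary}.
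\end{proof}

\section{Accessible singular values and proof of Theorem~\ref{thm:main}}

\subsection*{Cuts}
We first join $a$ to $\infty$ by the usual method of lifting curves, and record the one property of the result that will be needed.

\begin{defn}[Straight sets and cuts]
A nonempty connected set $\delta$ is \emph{straight} if the sets $\delta,f(\delta),f^2(\delta),\dots$ all lie in $H^+$, or if the first one that does not is contained in $H^-$.

A \emph{cut from $z$} is a curve $\gamma\colon[0,\infty)\to\C$ from $z$ to $\infty$ such that $\gamma(t)\notin\Et$ for $t>0$, and such that some tail $\gamma([t_0,\infty))$ is straight.
\end{defn}

Let $\delta$ be straight, let $\zeta,\zeta_0\in\delta$, and let $j\geq 0$. Then
\begin{equation}\label{eqn:straight}
\zeta,f(\zeta),\dots,f^j(\zeta)\in H^+\quad\Longrightarrow\quad|\im f^j(\zeta)-\im f^j(\zeta_0)|<\pi.
\end{equation}
Indeed, the hypothesis forces $\delta,\dots,f^j(\delta)$ to lie in $H^+$. So $f^{j+1}(\delta)$ lies in $H^+$ or in $H^-$, and $\cos(\im z)$ has no zero on the connected set $f^j(\delta)$.

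\begin{lem}[Existence of cuts]\label{lem:cut}
Under the hypotheses of Theorem~\ref{thm:main}, there is a cut from $a$.
\end{lem}
\begin{proof}
Let $z\in\C$, and let $\beta$ be either a cut from $f(z)$ or a curve from $f(z)$ to $a$ that avoids $\Et$. We claim that there is a cut from $z$. Stop $\beta$ when it first reaches $a$, if it ever does, and lift it under the covering $f\colon\C\to\C\setminus\{a\}$, starting at $z$. The lift avoids $\Et$ after its initial point, and its real part is $\log|\beta-a|$. If $\beta$ reaches $a$, a tail of the lift lies in $H^-$. Otherwise, a tail of the lift lies in $H^+$ and maps into a straight tail of $\beta$. In both cases the lift tends to $\infty$ and has a straight tail, which proves the claim. In particular, if there is a cut from $f^n(z)$, then there is one from $z$.

Suppose that $a$ is in the Fatou set. By the classification of Fatou components of exponential maps \cite{br,el}, the point $a$ then lies in the immediate basin of an attracting or parabolic cycle; see also \cite[Proposition~2.1]{er} and its proof. So, for some $q\ge1$, a curve of non-escaping points joins $f^q(a)$ to $a$. The claim gives a cut from $f^{q-1}(a)$, and hence one from $a$.

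In the two other cases, there is an arc $\alpha\colon[0,1]\to\C$ with $\alpha(0)=a$ and $\alpha((0,1])\subset I(f)$. Its interior points are on hairs, so they are not in $\Et$. Some iterate of $b=\alpha(1/2)$ lies in $\g(J_Q)$, and the ray piece from this iterate is a cut. So there is a cut from $b$, and we precede it by $\alpha|_{[0,1/2]}$.
\end{proof}

\subsection*{The partition}
Fix a cut $\gamma$ from $a$, with a straight tail $\delta$. Restarting $\gamma$ at its last visit to $a$, we may assume that $\gamma(t)\ne a$ for $t>0$. The set $\Gamma=f^{-1}(\gamma)$ is closed and disjoint from $\Et$.

\begin{lem}[Complementary components]\label{lem:components}
There are $R,M>0$ such that, for every component $D$ of $\C\setminus\Gamma$,
\begin{enumerate}[(a)]
\item $f$ is injective on $D$;\label{c:inj}
\item $|\im z-\im w|\le M$ whenever $z,w\in D$ have real parts at least $R$.\label{c:height}
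\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda(t)$ be a continuous branch of $\log(\gamma(t)-a)$ for $t>0$, so that $\Gamma=\lambda+2\pi i\Z$. The real part of $\lambda$ runs from $-\infty$ to $+\infty$. Since $\delta$ lies in $H^+$ or $H^-$, there are $R,K>0$ such that $|\im\lambda(t)|\le K$ whenever $\re\lambda(t)\ge R$.

Call a curve \emph{vertical} if its real part is bounded and its imaginary part runs from $-\infty$ to $+\infty$. A vertical curve meets each translate of $\lambda$, because a path crossing a rectangle from left to right meets every path crossing it from bottom to top.

If $D$ contained both $z$ and $z+2\pi ik$, with $k\in\Z\setminus\{0\}$, we could join them by a path in $D$. Its translates by $2\pi ik\Z$ would form a vertical curve avoiding $\Gamma$. This proves~\ref{c:inj}.

For \ref{c:height}, let $M=2K+2\pi$ and suppose that $\im w-\im z>M$. Choose $k\in\Z$ with $\im z+K<2\pi k<\im w-K$. Join $z$ to $w$ in $D$, and add the half-lines going down from $z$ and up from $w$. This gives a vertical curve avoiding $\lambda+2\pi ik$, which is impossible.
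\end{proof}

\subsection*{Separating escaping endpoints}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:connected}, it remains to show that $\Et$ is totally separated. Suppose that two distinct points $z,w\in\Et$ are not separated in $\Et$, and write $z_n=f^n(z)$ and $w_n=f^n(w)$. For each component $D$ of $\C\setminus\Gamma$, the set $\Et\cap f^{-n}(D)$ is open and closed in $\Et$. So $z_n$ and $w_n$ lie in a common component $D_n$ for every $n$, and $z_n\ne w_n$ by Lemma~\ref{lem:components}\ref{c:inj}. These two properties persist when we discard an initial part of both orbits. We may thus assume that $z=e(\s)$ and $w=e(\rr)$, where $\s$ and $\rr$ are admissible.

\smallskip
\emph{Step 1: the orbits stay a bounded distance apart.}
By Lemma~\ref{lem:components}\ref{c:height}, the differences $\im z_n-\im w_n$ are bounded. Hence $\s-\rr$ is a bounded sequence, by \eqref{eqn:strip}. Parts \ref{n:tri} and \ref{n:bound} of Lemma~\ref{lem:norm} show that
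\[ \bigl|\norm{\sigma^n\s}-\norm{\sigma^n\rr}\bigr|\le\norm{\sigma^n(\s-\rr)} \]
is bounded as well. By Theorem~\ref{thm:model}\ref{m:pos}, there is $\rho>1$ such that the open disc $B_n$ of radius $\rho$ about $z_n$ contains $w_n$ for all $n$.

As $\re z_n\to+\infty$, we may assume that every $B_n$ lies in $\{\zeta\colon\re\zeta>\re a+\rho\}$ and meets $\gamma$ at most in $\delta$. Let $\varphi_n$ be the branch of $f^{-1}$ on $B_{n+1}$ that sends $z_{n+1}$ to $z_n$. Since $|\varphi_n'(\zeta)|=1/|\zeta-a|<1/\rho$, we have
\begin{equation}\label{eqn:contraction}
\varphi_n(B_{n+1})\subset\{\zeta\colon|\zeta-z_n|<1\}\subset B_n.
\end{equation}

\smallskip
\emph{Step 2: the orbits follow that of the cut.}
Fix $\zeta_0\in\delta$, and let $N$ be an index with $s_N\ne r_N$. We claim that for every $n>N$ there is $j$ with $0\le j<n-N$ and
\begin{equation}\label{eqn:follow}
|\im z_n-\im f^j(\zeta_0)|<\rho+\pi.
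\end{equation}
Put $W_n=B_n$, and $W_m=\varphi_m(W_{m+1})$ for $m=n-1,\dots,N$. Each $W_m$ is a connected subset of $B_m$ containing $z_m$. We have $w_n\in W_n$. On the other hand, $|z_N-w_N|>\pi$ by \eqref{eqn:strip}, so $w_N\notin W_N$ by \eqref{eqn:contraction}. Hence there is $m$ with $N<m\le n$ such that $w_m\in W_m$ but $w_{m-1}\notin W_{m-1}$.

If $W_m$ avoided $\gamma$, then $W_{m-1}$ would lie in $D_{m-1}$. The points $\varphi_{m-1}(w_m)$ and $w_{m-1}$ would be distinct preimages of $w_m$ in $D_{m-1}$, contrary to Lemma~\ref{lem:components}\ref{c:inj}. So $W_m$ contains a point $\zeta\in\delta$. Let $j=n-m$. Then $f^k(\zeta)\in B_{m+k}\subset H^+$ for $0\le k\le j$, and \eqref{eqn:follow} follows from \eqref{eqn:straight}.

\smallskip
\emph{Step 3: the orbits do not escape.}
Put $c=|a|+\rho+2\pi$ and $C=|\zeta_0|+c$. Since $F(c)\ge2c-1\geq |a|+c+1$, every $\zeta\in\C$ satisfies
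\[ |f(\zeta)|+c\le F(|\zeta|)+F(c)\le F(|\zeta|+c). \]
For $N$, $n$ and $j$ as in Step~2, it follows from \eqref{eqn:strip} and \eqref{eqn:follow} that
\[ 2\pi|s_n|\le|f^j(\zeta_0)|+c\le F^j(C)\le F^{n-N}(C). \]
By Lemma~\ref{lem:norm}\ref{n:bound}, we conclude that $\norm{\sigma^N\s}\le C+1$ whenever $s_N\ne r_N$. There are infinitely many such $N$, because $z_n\ne w_n$ for all $n$. This contradicts $\norm{\sigma^N\s}\to\infty$.
\end{proof}

\begin{remark}
The hypotheses on $a$ were used only to find a cut from $a$. By the proof of Lemma~\ref{lem:cut}, the conclusion of Theorem~\ref{thm:main} therefore also holds whenever some curve avoiding $\Et$ joins $a$ to $f^q(a)$, for some $q\ge1$. A closely related situation is discussed in \cite[Section~8]{ar}. The argument does not decide whether $\Et(f_a)$ is totally separated for all $a$, as predicted by \cite[Conjecture~1.6]{ar}.
\end{remark}

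\end{document}
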